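# Sharp Gaps for the Space-Time Circuit-to-Hamiltonian Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space-time circuit-to-Hamiltonian construction gives every qubit of a circuit its own clock. For one-dimensional circuits on $n$ qubits of depth $D>n/2$, Breuckmann and Terhal bounded its gap from below by $\Omega(n^{-2}D^{-2})$. We show that this gap equals $(1+O(D^{-2}))\,\pi^2/((n-1)D^2)$. Our main result concerns two-dimensional nearest-neighbor circuits, whose clocks form a random surface. We prove that the gap is $\Theta(n^{-1}D^{-2})$ as soon as $D\ge\log^5 n$. After padding with identity gates, circuits of arbitrary connectivity attain the same gap up to one logarithm, and the promise gap in QMA reductions is of the same order. Some hypothesis on the circuit is necessary: there are nearest-neighbor circuits with exponentially small gap.

## 1 Introduction

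Feynman [1] and Kitaev [2] encode a circuit of $S$ gates in a Hamiltonian by attaching a clock which counts the gates that have been applied. The clock performs a random walk on a line, and the gap above the history states is $\Theta(S^{-2})$. Reweighting the clock does not improve this scaling if both ends of the computation are to keep constant weight [3]. A circuit of depth $D$ on $n$ qubits thus receives a gap of order $n^{-2}D^{-2}$, regardless of how many gates could run in parallel.

The space-time construction has one clock per qubit. It goes back to Margolus [4] and to Mizel and coauthors [5], and was put on a rigorous footing by Breuckmann and Terhal [6]. They proved a gap $\Omega(n^{-2}D^{-2})$ for one-dimensional brickwork circuits with circular time and $D>n/2$. Gosset, Terhal and Vershynina [7] analyzed a diamond-shaped one-dimensional circuit. Bohdanowicz, Crosson, Nirkhe and Yuen [8] treated arbitrary connectivity by compiling into bitonic sorting networks, and obtained $\Omega(n^{-3.09}D^{-2}\log^{-6}n)$. None of these bounds on general circuits of given width and depth is better than that of the global clock. The clock-free construction of [9] has a gap bound which is exponentially small in $D$.

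In this paper we determine the gap of the unmodified construction in one and two dimensions. In both cases it exceeds that of the global clock by a factor of order $n$.

| Circuit | Earlier bound | This paper |
|---|---|---|
| 1D, $D>n/2$ | $\Omega(n^{-2}D^{-2})$ [6] | $(1+O(D^{-2}))\,\pi^2/((n-1)D^2)$ |
| 2D, $D\ge\log^5n$ | none known to us without recompiling | $\Theta(n^{-1}D^{-2})$ |
| arbitrary, $\log^4n\le D\le n^{O(1)}$ | $\Omega(n^{-3.09}D^{-2}\log^{-6}n)$ [8] | $\Omega(n^{-1}D^{-2}/\log n)$ |

Section 1.1 recalls the construction and Section 1.2 describes the earlier work on random surfaces on which we draw. Section 2 begins with two upper bounds on the gap. We treat one-dimensional circuits in Section 2.1 and two-dimensional circuits in Section 2.2. Section 3 applies the results to general circuits and to QMA. The letters $c,C$ denote positive constants which may change from line to line.

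### 1.1 Circuit Hamiltonians and Valid Time-Configurations

The clock of a qubit counts the gates through which it has passed. For a gate $g$ with unitary $U_g$, let $|g^-\rangle$ and $|g^+\rangle$ be the states in which the clocks of all its qubits stand just before, or just after, $g$. The circuit Hamiltonian is
$$H_{circuit}=\sum_g\Big(|g^-\rangle\langle g^-|+|g^+\rangle\langle g^+|-U_g\otimes|g^+\rangle\langle g^-|-U_g^\dagger\otimes|g^-\rangle\langle g^+|\Big).$$
Order the gates by causal precedence. A time-configuration is *valid* if the executed gates form an ideal, that is, a set which contains all predecessors of its members. Let $\Omega$ be the set of ideals, and join two ideals by an edge if they differ by one gate. On valid configurations $H_{circuit}$ is unitarily equivalent to $I\otimes\Delta$, where $\Delta$ is the Laplacian of this connected graph [6]:
$$\langle f,\Delta f'\rangle=\sum_{\text{edges}}\nabla f\,\nabla f'.$$
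The *gap* $\lambda_1$ is the smallest nonzero eigenvalue of $\Delta$. It does not depend on the unitaries. In a history state the clocks are uniformly distributed on $\Omega$.

This is the construction with linear time. In Section 2.1 we use the circular-time version of [6], in which the clocks lie in $\mathbb Z_{2D}$ and the second half of the circle undoes the circuit.

### 1.2 Relation with the Dynamics of Random Surfaces

For our two-dimensional circuits, the valid configurations are height functions of domino tilings [10]. Then $\Delta$ is the Rokhsar–Kivelson dimer Hamiltonian [11], with the absolute height recorded and confined between a floor and a ceiling. Henley [12] predicted that the uniform height mode on an $L\times L$ torus diffuses on the time scale $L^2$.

Rigorous upper bounds on relaxation times have been obtained for surfaces with a *pinned* boundary [13–17]. Here the surface is free to travel through the whole circuit, and we need its relaxation time without logarithmic losses.

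We borrow three tools: the tower moves of Luby, Randall and Sinclair [13], the censoring idea of Peres and Winkler [18] as used for surfaces in [15], and the stationary growth process of Borodin, Ferrari and Toninelli [19]. The new step is to use the current of that growth process as an electrical flow from the floor to the ceiling, and to test it against a monotone eigenfunction. All the facts about surfaces that we need are proved below.

## 2 Gap of the Circuit Hamiltonian

We first record two obstructions.

**Proposition 2.1.** *Mark $S$ gates, each of which acts on at least one of $n$ given qubits. Suppose that a uniformly random ideal contains no marked gate with probability at least $p_0$, and all of them with probability at least $p_0$. Then $\lambda_1\le 2n/(p_0S^2)$.*

*Proof*: Let $f$ count the executed marked gates. Its variance is at least $p_0S^2/2$. The gates which can be added to a given ideal act on disjoint qubits, so $\langle f,\Delta f\rangle\le n|\Omega|$. □

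For $S=\Theta(nD)$ and constant $p_0$, the best possible gap is therefore of order $1/(nD^2)$.

As reported in [6], the papers [5] appear to claim a gap $\Omega(S^{-4})$ on the valid configurations of every circuit. The argument was questioned in [6,7]. No such bound holds.

**Proposition 2.2.** *For every even $n\ge4$ there is a circuit of $O(n^2)$ nearest-neighbor two-qubit gates on a ring with $\lambda_1\le2^{1-n}$.*

*Proof*: Take the brickwork circuit of depth $2n$, and replace each gate of the first and last layers by 15 consecutive gates. Split $\Omega$ according to whether qubit 1 has passed layer $n+1$. Each part contains at least $16^{n/2}=4^n$ ideals, obtained by varying only the first, or only the last, layer.

An edge between the parts is determined by its lower end, where qubit 1 has passed exactly $n$ layers. Neighboring clocks there differ by at most one, so no clock is in the first or last layer. Each clock then leaves two choices for the next, and there are at most $2^n$ such edges. The indicator function of one part gives $\lambda_1\le 2^n/(4^n/2)$. □

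We will also use monotonicity. Let $\Delta'$ be the Laplacian in which only the edges of some subset of the gates are kept. Then $e^{-\tau\Delta'}$ preserves functions that increase with the ideal. Indeed, the two operations "add $g$ if possible" and "remove $g$ if possible" preserve inclusion, and the random walk applies each at rate one.

It follows that $\lambda_1$ has an increasing eigenfunction (cf. [20]). The increasing functions span all functions, so one of them, $f_0$, has a nonzero component in the $\lambda_1$-eigenspace. This component is the limit of the increasing functions $e^{\lambda_1\tau}(e^{-\tau\Delta}f_0-\operatorname{mean}f_0)$.

### 2.1 One-dimensional Quantum Circuits: Twisted Heisenberg Ring

Consider the brickwork circuit on a ring of $n\ge4$ qubits, with $n$ even, circular time and $D>n/2$. We take the following facts from [6, Section 2.1].

The spectrum on valid configurations is the union of the spectra of operators $H(k)$, $k\in\mathbb Z_D$, acting on $n$ spins with $\sum_iZ_i=0$. Here
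$$H(0)=\sum_{i}h_{i,i+1},\qquad h_{ij}=I-P_{ij},$$
where $P_{ij}$ swaps two spins. The operator $H(k)$ is obtained by giving the hopping across one bond the phase $\phi=2\pi k/D$, which we take in $[-\pi,\pi]$. The uniform superposition $\psi_0$ spans the kernel of $H(0)$, and the gap of $H(0)$ is $\gamma\ge12/((n+1)(n/2+1))$. Finally, the angle estimate of [6] gives
$$H(k)\ge\tfrac14\big(1-\cos(\pi/n)\big)(1-\cos\phi).\tag{1}$$

**Theorem 2.3.** *Uniformly in $n$ and $D>n/2$,*
$$\lambda_1=\frac{\pi^2}{(n-1)D^2}\,\big(1+O(D^{-2})\big).$$

The coefficient is the one suggested by the variance of the current in the exclusion process on a ring [21]. The work lies in a lower bound which is uniform in $n$ and $k$.

*Proof*: A diagonal unitary spreads the phase evenly, giving $\theta=\phi/n$ on each bond. Let $\mathcal N$ count the bonds with unequal spins. Put $\mathcal J_{ij}=-i(\sigma_j^+\sigma_i^--\sigma_i^+\sigma_j^-)$ and $\mathcal J=\sum_i\mathcal J_{i,i+1}$. Then
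$$H(k)\simeq\cos\theta\,H(0)+(1-\cos\theta)\,\mathcal N+\sin\theta\,\mathcal J.$$

In the state $\psi_0$ one bond is unequal with probability $n/(2(n-1))$. Two disjoint bonds are both unequal with probability $n(n-2)/(4(n-1)(n-3))$. So $\mathcal N$ has mean $\bar{\mathcal N}=n^2/(2(n-1))$ and variance $v=O(n)$.

Put $\epsilon=1-\cos(2\pi/(nD))$. By Lemma 2.4 below, $\mathcal J$ has mean zero in $\psi_0$. Using $\psi_0$ as a trial state for $k=1$ gives
$$\lambda_1\le\epsilon\bar{\mathcal N}=\frac{\pi^2}{(n-1)D^2}\big(1+O(D^{-2})\big).$$

For the lower bound we may assume that $D$ is large. Since $n<2D$, we have $\epsilon\bar{\mathcal N}=O(n^{-2}D^{-1})$. This is smaller than $\gamma/4$, and smaller than the bound (1) for $|\phi|\ge1/10$. It remains to consider $0<|\phi|<1/10$. There Lemma 2.4 gives $H(k)\ge\frac12H(0)+\epsilon\mathcal N$. Let a unit vector have a component of norm $x$ orthogonal to $\psi_0$. Since $\mathcal N\ge0$, its energy is at least
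$$\tfrac12\gamma x^2+\epsilon\bar{\mathcal N}(1-x^2)-2\epsilon\sqrt v\,x\ \ge\ \epsilon\bar{\mathcal N}-\frac{4\epsilon^2v}{\gamma}=\epsilon\bar{\mathcal N}-O\Big(\frac1{nD^4}\Big).\qquad\square$$

**Lemma 2.4 (Current versus Energy).** $\pm\mathcal J\le4n\,H(0)$.

*Proof*: We triangulate the ring. As $\mathcal J_{ij}=-\mathcal J_{ji}$,
$$\mathcal J=\sum_{i=2}^{n-1}T_i,\qquad T_i=\mathcal J_{1,i}+\mathcal J_{i,i+1}+\mathcal J_{i+1,1}.$$
On its three spins, $T_i$ vanishes on symmetric states and has eigenvalues $\pm\sqrt3$ on their complement. Hence $T_i^2=h_{1,i}+h_{i,i+1}+h_{i+1,1}$.

Any swap is a product of adjacent swaps along an arc of at most $n/2$ bonds, each used at most twice. The triangle inequality, Cauchy–Schwarz and $h^2=2h$ give $h_{ij}\le2nH(0)$. Thus $T_i^2\le6nH(0)$.

The swap $P=P_{i,i+1}$ reverses the triangle, so $PT_iP=-T_i$. With $h=I-P$ this gives
$$2\langle\psi,T_i\psi\rangle=\langle h\psi,T_i\psi\rangle+\langle T_iP\psi,h\psi\rangle,$$
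and so $|\langle\psi,T_i\psi\rangle|\le\|h\psi\|\,\|T_i\psi\|$. With $E=\langle\psi,H(0)\psi\rangle$, summing over $i$ yields $|\langle\psi,\mathcal J\psi\rangle|\le\sqrt{2nE}\sqrt{6nE}\le4nE$. □

### 2.2 Two-dimensional Quantum Circuits: Dimers between a Floor and a Ceiling

Let $L\ge2$ and $n=2L^2$. For $p\in\mathbb Z_L^2$ place a qubit $A_p$ at $p$ and a qubit $B_p$ at $p-(\frac12,\frac12)$. These form a square lattice on the torus. In layer $t=1,\dots,D$, a gate acts on each pair $A_p,B_{p+w_t}$, where
$$w_t=(0,0),\ (1,0),\ (1,1),\ (0,1)\quad\text{for }t\equiv0,1,2,3\pmod 4.$$
So each qubit meets its four neighbors in turn, just as it meets its two neighbors in turn in a brickwork circuit. Time is linear.

For a sufficiently large absolute constant $C_0$, set
$$K=\lceil C_0\log(nD)\rceil,\qquad \ell=2K+9.$$
For use in Section 3 we allow *long wires*. These are additional precedence relations between gates at least $\ell$ layers apart. The number $n$ counts only the lattice qubits.

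**Theorem 2.5.** *For all $L\ge2$, all $D\ge1$ and any set of long wires,*
$$\lambda_1\ge\frac{c}{n\,(D^2+\log^{10}n)}.$$
*If $D\ge\log^5n$, then $\lambda_1=\Theta(1/(nD^2))$.*

We give two descriptions of the ideals and state two lemmas. We then prove the theorem, and prove the lemmas in Sections 2.2.1 and 2.2.2. For now, ignore the long wires and extend the circuit to all $t\in\mathbb Z$.

**Heights.** Label the gate on $A_p$ in layer $t$ by $(z,t)$, where $z=2p+w_t\in\mathbb Z_{2L}^2$. The location $z$ is used in the layers $t\equiv\kappa(z)\pmod4$, with $\kappa$ defined by $z\equiv w_{\kappa(z)}\pmod2$. The two successors of $(z,t)$ are $(z\pm v_t,t+1)$, where $v_t=e_1$ for even $t$ and $v_t=e_2$ for odd $t$.

Orient each edge of $\mathbb Z_{2L}^2$ so that $\kappa$ increases by one modulo 4. Every face is then a directed cycle, so the gates at one location form a chain. Let $h(z)$ be the layer of the last executed gate at $z$, and let $\Omega_\infty$ be the set of ideals with finite $h$.

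The condition for an ideal is that $h(z')-h(z)\le1$ on every edge $z\to z'$. These increments are $1$ modulo 4 and sum to zero around a face. Hence every face has three increments $1$ and one increment $-3$. Place a dimer across each edge with increment $-3$. This identifies $\Omega_\infty$, modulo the shift $h\mapsto h+4$, with the dimer coverings of the faces whose height change around both cycles of the torus is zero. Let $Z$ be their number and $\nu$ the uniform measure on them.

**Threads.** Put
$$[p,t]=\big(2p+(\lceil t/2\rceil,\lfloor t/2\rfloor),\,t\big).$$
For each $p\in\mathbb Z_L^2$ these gates form a chain, which we call thread $p$. Each gate lies on exactly one thread, and the predecessors of $[p,t+1]$ are $[p,t]$ and $[p+v_t,t]$. Let $u_p$ be the layer of the last executed gate on thread $p$.

Let $F_1(x)$ be the least even integer greater than $x$, and $F_2(x)$ the least odd one. Then $F_1(x)+F_2(x)=2x+3$. The ideals are the integer vectors $u$ with $u_p\le F_i(u_{p+e_i})$ for all $p$ and $i=1,2$. When the other threads are held fixed, $u_p$ therefore ranges over the interval $[a_p,b_p]$ with
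$$b_p=\min\{F_1(u_{p+e_1}),F_2(u_{p+e_2})\},\qquad a_p=\max\{F_2(u_{p-e_1}),F_1(u_{p-e_2})\}-3.$$
Both endpoints increase with $u$. Moreover $b_p+a_{p+e_1+e_2}=F_1(u_{p+e_1})+F_2(u_{p+e_2})-3$. Summing over $p$ gives the balance identity familiar from [13,16,19]:
$$\sum_p(b_p-u_p)=\sum_p(u_p-a_p).\tag{2}$$

Let $1_p$ be the unit vector at $p$. On the edge from $u$ to $u+1_p$ define the flow
$$j_p(u)=(u_p-a_p+1)(b_p-u_p),\qquad J(u)=\sum_pj_p(u).$$
The flow into $u$ is $\sum_p(u_p-a_p)(b_p-u_p+1)$, which equals $J(u)$ by (2). So the flow is conserved at every vertex.

Write $\bar u=L^{-2}\sum_pu_p$. The shift $h\mapsto h+4$ translates the threads and adds 4 to every $u_p$. Thus each *period* $\{x<\bar u\le x+4\}$ contains exactly $Z$ ideals, one from each class. The quantities in the next lemma are invariant under the shift.

**Lemma 2.6 (Equilibrium Estimates).** *We have*

(a) $\nu(\max u-\min u>K)\le n^Ce^{-K/8}$,

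(b) $\sum_p\nu(j_p^2)\le CL^2$, *and hence* $\nu(J^2)\le CL^4$,

(c) $\nu(J)\ge cL^2$.

Now return to the finite circuit. Its set of ideals $\Omega$ is contained in $\{u\in\Omega_\infty:0\le u\le D\}$. It contains every such $u$ with $\max u-\min u\le\ell$, because these satisfy all long wires automatically. In particular it contains the two slabs
$$W_-=\{0\le u\le\min(\ell,D)\},\qquad W_+=\{D-\min(\ell,D)\le u\le D\}.$$
Take an increasing eigenfunction for $\lambda_1$. Rescale it and add a constant to obtain $f$ with $f=0$ at $u\equiv0$ and $f=1$ at $u\equiv D$. Then $0\le f\le1$ and $\Delta f=\lambda_1(f-\operatorname{mean}f)$.

**Lemma 2.7 (Thin Slabs).** *The mean of $f$ over $W_-$ and the mean of $1-f$ over $W_+$ are both at most $C\lambda_1n\ell^9+2e^{-\ell}$.*

*Proof of Theorem 2.5*: Fix a small absolute constant $\delta>0$. Call $u$ *flat* if $\max u-\min u\le K$. Choose $C_0$ so large that $2e^{-\ell}\le\delta/(2\ell)$ and $\nu(\text{not flat})\le\delta(nD)^{-2}$.

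Since $\ell^{10}\le C(D^2+\log^{10}n)$, the lower bound holds if $\lambda_1\ge c/(n\ell^{10})$. By Lemma 2.7 we may therefore assume that both slab means are at most $\delta/\ell$. This forces $D>\ell$, since otherwise $W_-=W_+$ and the means would sum to 1.

Let $\chi$ be the continuous function which vanishes outside $[K,D-K-1]$, equals 1 on $[K+4,D-K-5]$, and is linear on the two remaining intervals. Consider the flow $\chi(\bar u)j_p(u)$. Its net outflow at $u$ is $J(u)\,(\chi(\bar u)-\chi(\bar u-L^{-2}))$. This is $J(u)/(4L^2)$ on the period $R_-=\{K<\bar u\le K+4\}$. It is $-J(u)/(4L^2)$ on the period $R_+=\{D-K-5<\bar u\le D-K-1\}$, and zero elsewhere.

Extend $f$ by zero outside $\Omega$. Summation by parts gives
$$\sum_{u\in\Omega_\infty}\sum_p\chi(\bar u)j_p(u)\big(f(u+1_p)-f(u)\big)=\frac1{4L^2}\Big(\sum_{R_+}Jf-\sum_{R_-}Jf\Big).\tag{3}$$

We first bound the right side from below. Flat elements of $R_\pm$ lie in $W_\pm$, and $|W_\pm|\le\ell Z$. Therefore
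$$\sum_{R_-}f^2\le2\delta Z,\qquad\sum_{R_+}(1-f)^2\le2\delta Z.$$
By Cauchy–Schwarz and Lemma 2.6(b,c), the right side of (3) is at least $(c-C\sqrt\delta)Z$.

On the left side, $u$ ranges over at most $D$ periods. The terms with $u$ not flat contribute at most
$$DZ\,\nu(J^2)^{1/2}\,\nu(\text{not flat})^{1/2}\le C\sqrt\delta\,Z.$$
If $u$ is flat, $\chi(\bar u)>0$ and $j_p(u)>0$, then both $u$ and $u+1_p$ belong to $\Omega$. Also $\langle f,\Delta f\rangle\le\lambda_1|\Omega|\le\lambda_1DZ$. By Cauchy–Schwarz and Lemma 2.6(b), these terms contribute at most
$$(CDZL^2)^{1/2}(\lambda_1DZ)^{1/2}.$$
For small $\delta$ we conclude that $c\le CDL\sqrt{\lambda_1}$. This proves the lower bound.

For the upper bound, let $0\le x<y\le D$ with $y-x\ge2\ell$. Every flat $u$ with $x+K<\bar u\le y-K$ lies in $\Omega$ and satisfies $x\le u\le y$. There are at least $\frac Z2\lfloor(y-x-2K)/4\rfloor\ge Z(y-x)/16$ of these, while $|\Omega|\le Z(D/4+1)$. So a uniformly random ideal satisfies
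$$\Pr[x\le u\le y]\ge\frac{y-x}{8D}.\tag{4}$$
If $D\ge\log^5n$, then $D\ge6\ell$ except for finitely many pairs $(n,D)$. Mark the gates in the middle third of the circuit, and apply Proposition 2.1 with $p_0=1/24$. □

#### 2.2.1 Thin Slabs: Connection with Markov Chains

*Proof of Lemma 2.7*: We treat $W_+$. The proof for $W_-$ is the same with the order reversed. Write $W_+=\{s\le u\le D\}$ and
$$I_p(u)=[\max(a_p,s),\ \min(b_p,D)].$$

Color $\mathbb Z_L^2$ with three colors so that neighbors differ. In one *round* we pick a color uniformly at random and select each thread of that color independently with probability $1/2$. Each selected $u_p$ is then resampled uniformly from $I_p(u)$. The uniform measure on $W_+$ is stationary. We show that the rounds mix quickly, and that each round lowers the mean of $f$ only slightly.

*Step 1: mixing.* By (2), the expected change of $\sum_pu_p$ in a round is
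$$\frac1{12}\sum_p\big((s-a_p)_+-(b_p-D)_+\big).\tag{5}$$
This is a decreasing function of $u$.

Couple two copies $u\le u'$ by making the same selection. On a selected thread draw $X\in I_p(u)$ and $X'\in I_p(u')$ independently. If both land in the intersection of the two intervals, replace $X'$ by $X$. This preserves the marginals and the order. Let $V=\sum_p(u_p'-u_p)$, suppose that $V\ge1$, and let $V'$ be its value after the round. By (5), $\mathbb EV'\le V$.

There are $V$ gates executed in $u'$ but not in $u$. Each gate has at most $\ell^3$ gates of the slab at or below it. So at least $V/\ell^3$ of these $V$ gates are maximal among them, and the maximal ones lie on distinct threads.

On such a thread $p$, the last gate of $u'$ can be removed, so $|I_p(u')|\ge2$. If $p$ is selected, the positive difference $u_p'-u_p$ therefore changes with probability at least $1/2$. Given that the color of $p$ is picked, the integer increment of this difference is zero with probability at least $1/2$ and nonzero with probability at least $1/4$. Its variance is thus at least $1/8$. The increments are independent given the color, and so
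$$\mathbb E(V'-V)^2\ge V/(24\ell^3).$$

A discrepancy can appear only on or next to an existing one. Hence $V'\le5\ell V$ and $(\sqrt{V'}+\sqrt V)^2\le12\ell V$. The identity
$$\sqrt{V'}=\sqrt V+\frac{V'-V}{2\sqrt V}-\frac{(\sqrt{V'}-\sqrt V)^2}{2\sqrt V}$$
together with $V\le\ell L^2$ now gives
$$\mathbb E\sqrt{V'}\le\sqrt V\Big(1-\frac1{576\,\ell^5L^2}\Big).$$
Couple the chain started at $u\equiv D$ with a stationary copy. Since $\ell\ge\log n$, they agree after $M=\lceil Cn\ell^6\rceil$ rounds, except with probability $e^{-\ell}$.

*Step 2: censoring.* Let $\rho$ be a probability vector on $\Omega$ which is increasing and supported on $W_+$. Fix a selection of threads. Let $\Delta'$ keep only the gates on these threads in layers above $s$. Then $\rho_\tau=e^{-\tau\Delta'}\rho$ is again increasing and supported on $W_+$. Every edge contributes a nonnegative amount to $\langle\rho_\tau,\Delta f\rangle$, so
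$$-\frac{d}{d\tau}\langle\rho_\tau,f\rangle=\langle\rho_\tau,\Delta'f\rangle\le\langle\rho_\tau,\Delta f\rangle\le\lambda_1.$$

Under $\Delta'$ the selected threads perform independent walks on intervals with at most $\ell+1$ points. Each walk has gap at least $\ell^{-2}$. The limit $\rho_\infty$ is increasing, and it is exactly the result of resampling the selected threads. Consequently
$$\langle\rho_\infty,f\rangle\ge\langle\rho,f\rangle-\lambda_1\tau-L^2\ell e^{-\tau/\ell^2}.$$
Averaging over selections preserves this inequality and keeps the distribution increasing.

Start from the point mass at $u\equiv D$, which is increasing and has mean $f$ equal to 1. Iterate $M$ times with $\tau=C\ell^3$. The mean of $f$ drops by at most $C\lambda_1n\ell^9+e^{-\ell}$. Step 1 completes the proof. □

#### 2.2.2 Height Fluctuations: Connection with Free Fermions

Logarithmic height fluctuations are well known for dimers [22]. We need a uniform version on the torus with zero winding, which we derive from a transfer matrix in the manner of Lieb [23].

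**Lemma 2.8.** *If $z$ and $z'$ are at graph distance $r$, then $\nu(|h(z)-h(z')|\ge s)\le(r+2)^Ce^{-s/8}$.*

*Proof*: All rows and columns are equivalent under symmetries of the model, namely translation by $(1,1)$ and rotation about a face, combined with shifts of time. Any two points are joined by a horizontal and a vertical segment. It therefore suffices to prove the bound, with $e^{-s/4}$, for two points of row 0.

*Particles.* Call the edge from $(x,y)$ to $(x+1,y)$ even or odd according to the parity of $x+y$. Put a particle on it if $h$ increases from left to right. An even edge is occupied when no dimer crosses it, and an odd edge is occupied when a dimer does. If $\eta\in\{0,1\}$ is the occupation number, the increment of $h$ is $4\eta-3$ on even edges and $4\eta-1$ on odd edges. So each row holds $L$ particles. If an interval $\Lambda$ of $r$ edges holds $N_\Lambda$ particles, the height difference across it is within 1 of $4(N_\Lambda-r/2)$.

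For a vertically matched face, its top and bottom edges are both occupied or both empty. For a horizontally matched face, only its even edge is occupied. Thus the coverings of a strip between two rows correspond bijectively to the following moves:

- a particle on an odd edge goes straight up;
- a particle on an even edge goes straight up, or up and one step left or right;
- no two particles land on the same edge.

These moves preserve cyclic order. After $2L$ rows, a closed family of trajectories has total displacement $2Lw$ for an integer $w$. It permutes the particles with sign $(-1)^{(L-1)w}$, and the height change around the vertical cycle is $-4w$. Let $Z_w$ count these families, so that $Z=Z_0$.

*Transfer matrix.* Weight right and left steps by $e^{\pm i\theta/(2L)}$. If $M$ is the one-particle matrix for one strip, the next strip has matrix $M^\dagger$. Put $T(\theta)=M^\dagger M$ and $\theta_0=\pi(L-1)$. The phase $\theta_0$ cancels the permutation signs, so
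$$\sum_wZ_we^{i\alpha w}=\operatorname{Tr}\,\textstyle\bigwedge^L\big(T(\theta_0+\alpha)^L\big).\tag{6}$$

On plane waves restricted to the even and odd sites, $M$ has the blocks $\begin{pmatrix}1&0\\2\cos q&1\end{pmatrix}$. Hence $T$ has the blocks $\exp(2\omega(q)R(q))$, where
$$\sinh\omega(q)=\cos q,\qquad R(q)=\frac1{\sqrt{1+\cos^2q}}\begin{pmatrix}\cos q&1\\1&-\cos q\end{pmatrix},\qquad R(q)^2=I.$$
The eigenvalues of $T(\theta_0+\alpha)^L$ are $e^{2L\omega(q+\alpha/(2L))}$. Here $q$ runs over the $2L$ points of $Q=\frac\pi2+\frac\pi L(\mathbb Z+\frac12)$ modulo $2\pi$.

The subset $Q_0=Q\cap(-\frac\pi2,\frac\pi2)$ has $L$ points and is symmetric about 0. So the function
$$\varphi(\alpha)=2L\sum_{q\in Q_0}\omega\big(q+\alpha/(2L)\big)$$
is even, and $|\varphi''|\le\frac12\max|\omega''|$. The right side of (6) is a sum of positive terms, one of which is $e^{\varphi(\alpha)}$. Averaging (6) over $\alpha\in[-\pi,\pi]$ gives $Z\ge ce^{\varphi(0)}$.

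Let $B=T(\theta_0)^L$. Since $\omega$ has simple zeros at $\pm\pi/2$ and no others, $\sum_{q\in Q}e^{-2L|\omega(q)|}\le C$. Therefore
$$\det(I+B)=e^{\varphi(0)}\prod_{q\in Q}\big(1+e^{-2L|\omega(q)|}\big)\le CZ.$$

*Exponential moments.* Let $\sigma=\pm1$ and $G=B(I+B)^{-1}$, and let $G_\Lambda$ be the restriction of $G$ to $\Lambda$. Including all windings and all particle numbers adds only nonnegative terms, as $B>0$. This gives
$$\nu(e^{\sigma N_\Lambda})\le Z^{-1}\det(I+e^{\sigma1_\Lambda}B)\le C\det\big(I+(e^\sigma-1)G_\Lambda\big).$$
For $\mu\in[0,1]$ we have $1+(e^\sigma-1)\mu\le e^{\sigma\mu+\mu(1-\mu)}$. Hence
$$\nu(e^{\sigma N_\Lambda})\le C\exp\big(\sigma\operatorname{Tr}G_\Lambda+\operatorname{Tr}(G_\Lambda-G_\Lambda^2)\big).$$

The blocks of $G$ are $\frac12(I+\tanh(L\omega(q))R(q))$. They have trace 1, so $\operatorname{Tr}G_\Lambda=r/2+O(1)$. Their total variation in $q$ is bounded uniformly in $L$. Summation by parts in the Fourier sum therefore gives $|G_{xy}|\le C/\operatorname{dist}(x,y)$ for $x\ne y$. Also $\operatorname{Tr}(G-G^2)\le\sum_qe^{-2L|\omega(q)|}\le C$. Thus
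$$\operatorname{Tr}(G_\Lambda-G_\Lambda^2)\le\operatorname{Tr}(G-G^2)+\sum_{x\in\Lambda,\,y\notin\Lambda}|G_{xy}|^2\le C\log(r+2).$$
So $\nu(e^{\sigma(N_\Lambda-r/2)})\le(r+2)^C$, and Markov's inequality finishes the proof. □

*Proof of Lemma 2.6*: (a) We have $\max u=\max h$ and $\min u=\min h+3$. Apply Lemma 2.8 to all pairs of locations.

For the other parts, let $E_r(z)$ be the event that $|h(z')-h(z)|\ge r/2$ for some $z'$ within distance $r$ of $z$. Lemma 2.8 gives $\nu(E_r(z))\le Ce^{-cr}$.

(b) Let $m=b_p-a_p$, so that $j_p\le m^2$, and suppose $m\ge1$. Let $z_p$ be the location of $[p,u_p]$. The gate $[p,u_p+1]$ precedes $(z_p,u_p+4)$, so $h(z_p)=u_p$. In particular $p\mapsto z_p$ is injective.

The predecessor of $[p,b_p]$ on a neighboring thread is executed, so the height at its location is at least $b_p-1$. The successor of $[p,a_p+1]$ on a neighboring thread is not executed, so the height at its location is at most $a_p-2$. Both locations are within distance $m+1$ of $z_p$. Hence $E_{m+1}(z_p)$ occurs, and
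$$\sum_p\nu(j_p^2)\le\sum_z\sum_{r\ge2}r^4\,\nu(E_r(z))\le CL^2.$$

(c) Start at the first unexecuted gate at $z$. As long as the current gate cannot be added, pass to an unexecuted predecessor. If this continues for $r$ steps, we reach a location of height at most $h(z)-r$. So outside $E_r(z)$, some gate within distance $r$ of $z$ can be added. Fix a constant $r$ with $\nu(E_r(z))\le1/2$. The expected number of gates which can be added is then at least $2L^2/(2r+1)^2$. Each contributes at least 1 to $J$. □

## 3 Application to General Circuits and QMA

### 3.1 Circuits with Arbitrary Connectivity

The surface of Section 2.2 keeps all its clocks within $O(\log(nD))$ layers of one another. It can therefore serve as a clock for a circuit with no geometry.

**Corollary 3.1.** *Every circuit of one- and two-qubit gates on $n$ qubits with depth $D\le n^{O(1)}$ can be padded to a circuit of $O(nD)$ gates, each on at most four qubits, which acts trivially on the added qubits and has*
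$$\lambda_1\ge\frac{c}{n\log n\,(D^2+\log^8n)}.$$
*In its history states, none of the original gates is executed with probability at least $1/24$, and all of them are executed with probability at least $1/24$.*

*Proof*: Put $m=\lceil C_1\log n\rceil$ and $L=\max(2,\lceil\sqrt{n/m}\,\rceil)$. Take the circuit of Section 2.2 on $n'=2L^2$ new qubits, with depth $D'=6mD$ and identity gates throughout. For a large constant $C_1$, its parameter $\ell$ is at most $m$.

Assign the gates in layer $i$ of the original circuit to distinct identity gates in the $m$ layers following layer $2mD+2m(i-1)$. There are $mL^2\ge n$ available. Merge each assigned pair into a single gate $U\otimes I$.

Consecutive gates on an original qubit are now more than $m$ layers apart, so the original qubits add only long wires. Theorem 2.5 with $n'=O(n/\log n)$ and $D'=O(D\log n)$ gives the gap. The original gates lie in the middle third, so (4) gives the probabilities. □

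For circuits with $\Theta(nD)$ gates and $D\ge\log^4n$, Proposition 2.1 shows that no padding with constant probabilities can gain more than a factor $O(\log n)$.

### 3.2 QMA

Consider a verification circuit $U$ on $n$ qubits of depth $D$, with completeness $1-\epsilon$ and soundness $\epsilon\le1/4$. For one-dimensional circuits, the bound on the ground energy of a no-instance in [6] is $\Omega(n^{-2}D^{-3})$.

**Corollary 3.2.** *There is a space-time Hamiltonian whose ground energy is at most $\epsilon$ for yes-instances and at least $b$ for no-instances. Here $b=\Omega(n^{-1}D^{-2})$ for the one-dimensional circuits with $D>n/2$ and the two-dimensional circuits with $D\ge\log^5n$. For arbitrary circuits with $\log^4n\le D\le n^{O(1)}$, we have $b=\Omega(n^{-1}D^{-2}/\log n)$.*

*Proof*: We pad with identities, and check the input and output throughout the padding. Let $H_{in}$ penalize each ancilla in the state $|1\rangle$ as long as it has passed no original gate. Let $H_{out}$ penalize the output qubit in the state $|0\rangle$ once it has passed all its original gates. Invalid configurations receive energy at least 1 from the terms of Section 3.3.

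We need the two events "no original gate is executed" and "all are executed" to have probability at least a constant $p_0$. For arbitrary circuits this is Corollary 3.1. In two dimensions, add $4D$ identity layers at each end and use (4).

In one dimension, add $2D$ identity layers at each end, so that the clocks lie in $\mathbb Z_{10D}$. Switch the two checks on for clock values in $[-D,2D]$ and $[3D,6D]$, respectively. The clock $t_1$ is uniformly distributed, and all clocks are within $n/2<D$ of it. So the events $t_1\in[0,D)$ and $t_1\in[4D,5D)$ serve, with $p_0=1/10$.

For a yes-instance, the history state of a good witness has energy at most $\epsilon$.

For a no-instance, $H_{in}+H_{out}$ is a sum of commuting projectors, so its nonzero eigenvalues are at least 1. Take a history state with unit input $\xi$. Let $x$ be the weight of $\xi$ on incorrectly initialized ancillas, and let $y$ be the probability that $U$ rejects $\xi$. Soundness gives $1-y\le2\epsilon+2x$, and hence $x+y\ge1/4$. The weight of the history state in the kernel of $H_{in}+H_{out}$ is therefore at most $1-p_0/4$.

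Kitaev's lemma [2] states that two nonnegative operators whose nonzero eigenvalues are at least $\lambda$, and whose kernels meet at angle $\vartheta$, have sum at least $\lambda(1-\cos\vartheta)$. It gives $b\ge p_0\min(\lambda_1,1)/8$. □

As in [6], one applies this to verifiers whose error $\epsilon$ is much smaller than $b$.

### 3.3 Clock Realizations

For one-dimensional circuits, the fermionic realization and the causal penalty of [6] apply unchanged. The new checks are sums of on-site number operators.

For linear time one can use the marker states of [24]. Give each wire segment a four-level site with states $|0\rangle$, $|1\rangle$, $\circ$ (not yet reached) and $\times$ (already left). Forbid $\circ$ on the initial segments and $\times$ on the final ones. At each gate, impose a unit penalty unless one of the following holds:

- no incoming segment is $\times$, and all outgoing segments are $\circ$;
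- all incoming segments are $\times$, and no outgoing segment is $\circ$.

Declare the gate executed in the second case. No segment is both $\circ$ and $\times$, so the patterns without penalty correspond exactly to the ideals.

The propagation term of a gate moves the qubits from its incoming to its outgoing segments while applying $U_g$. This changes neither whether an incoming segment is $\circ$ nor whether an outgoing segment is $\times$. It therefore commutes with all penalties. The Hamiltonians of Theorem 2.5 and Corollary 3.1 thus have realizations on $O(nD)$ sites, with terms of bounded size and norm, and with each site in a bounded number of terms.

## 4 Discussion

In one and two dimensions the slowest motion of the clocks is the drift of their average through the circuit. About $n$ gates can fire at any moment and $nD$ must fire in total, which leads to a relaxation time of order $nD^2$. Proposition 2.2 shows that an entropic barrier can destroy this picture. In the circuits of Theorem 2.5 the balance identity (2) provides a conserved flow which rules out such a barrier. The identity depends on the schedule of the gates, and we do not know an analogue in three dimensions.

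Several questions remain. We have not determined the constant in Theorem 2.5 or the smallest depth at which its scaling sets in. We have also not treated open spatial boundaries. The logarithm in Corollary 3.1 comes from the maximal height fluctuation of the surface, and removing it by this method would require a flatter clock with the same mobility.

Finally, our bounds hold along any path that deforms the gates, since the spectrum does not depend on them. A complete adiabatic algorithm also needs a gapped path to the history state of the identity circuit, which we have not analyzed.

## References

[1] R. Feynman, Quantum mechanical computers, *Optics News* 11, 11 (1985).

[2] A. Kitaev, A. Shen and M. Vyalyi, *Classical and Quantum Computation*, AMS (2002).

[3] J. Bausch and E. Crosson, Analysis and limitations of modified circuit-to-Hamiltonian constructions, arXiv:1609.08571.

[4] N. Margolus, Parallel quantum computation, in *Complexity, Entropy and the Physics of Information* (1990).

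[5] A. Mizel, M. Mitchell and M. Cohen, Scaling considerations in ground state quantum computation, arXiv:quant-ph/0007001; A. Mizel, D. Lidar and M. Mitchell, *Phys. Rev. Lett.* 99, 070502 (2007).

[6] N. Breuckmann and B. Terhal, Space-time circuit-to-Hamiltonian construction and its applications, arXiv:1311.6101.

[7] D. Gosset, B. Terhal and A. Vershynina, Universal adiabatic quantum computation via the space-time circuit-to-Hamiltonian construction, arXiv:1409.7745.

[8] T. Bohdanowicz, E. Crosson, C. Nirkhe and H. Yuen, Good approximate quantum LDPC codes from spacetime circuit Hamiltonians, arXiv:1811.00277.

[9] A. Anshu, N. Breuckmann and Q. Nguyen, Circuit-to-Hamiltonian from tensor networks and fault tolerance, arXiv:2309.16475.

[10] W. Thurston, Conway's tiling groups, *Amer. Math. Monthly* 97, 757 (1990).

[11] D. Rokhsar and S. Kivelson, *Phys. Rev. Lett.* 61, 2376 (1988).

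[12] C. Henley, Relaxation time for a dimer covering with height representation, arXiv:cond-mat/9607222.

[13] M. Luby, D. Randall and A. Sinclair, Markov chain algorithms for planar lattice structures, *SIAM J. Comput.* 31, 167 (2001).

[14] D. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, *Ann. Appl. Probab.* 14, 274 (2004).

[15] P. Caputo, F. Martinelli and F. Toninelli, Mixing times of monotone surfaces and SOS interfaces: a mean curvature approach, arXiv:1101.4190.

[16] B. Laslier and F. Toninelli, How quickly can we sample a uniform domino tiling of the $2L\times2L$ square via Glauber dynamics?, arXiv:1210.5456.

[17] A. Aggarwal and F. Toninelli, Mixing times for Glauber dynamics of lozenge tilings of the hexagon, arXiv:2605.26664.

[18] Y. Peres and P. Winkler, Can extra updates delay mixing?, *Commun. Math. Phys.* 323, 1007 (2013).

[19] A. Borodin and P. Ferrari, *Commun. Math. Phys.* 325, 603 (2014); F. Toninelli, A (2+1)-dimensional growth process with explicit stationary measures, arXiv:1503.05339.

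[20] Ş. Nacu, Glauber dynamics on the cycle is monotone, *Probab. Theory Relat. Fields* 127, 177 (2003).

[21] C. Appert-Rolland, B. Derrida, V. Lecomte and F. van Wijland, Universal cumulants of the current in diffusive systems on a ring, arXiv:0804.2590.

[22] R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, *Ann. of Math.* 163, 1019 (2006).

[23] E. Lieb, Solution of the dimer problem by the transfer matrix method, *J. Math. Phys.* 8, 2339 (1967).

[24] D. Aharonov, W. van Dam, J. Kempe, Z. Landau, S. Lloyd and O. Regev, Adiabatic quantum computation is equivalent to standard quantum computation, *SIAM J. Comput.* 37, 166 (2007).
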